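# A short proof that N points span at most 147.65^N plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharir and Sheffer proved that $N$ points in the plane span $O^*(187.53^N)$ crossing-free straight-edge graphs. We give a short, self-contained proof of the stronger bound $147.65^N$. It consists of three applications of one averaging inequality. The first two show that a bound $\tau^N$ for triangulations implies a bound $(64\tau)^{2N/3}$ for plane graphs. The third bounds the number of triangulations by $28.04^N$, improving the previous bound of $30^N$.

## 1. Introduction

Let $S$ be a set of $N$ points in the plane, no three collinear. A *plane graph* on $S$ is a set of pairwise non-crossing segments with endpoints in $S$. A *triangulation* is a maximal plane graph. Let $\mathrm{pg}(S)$ and $\mathrm{tr}(S)$ count these objects, and let $\mathrm{pg}(N)$ and $\mathrm{tr}(N)$ be their maxima over all such $N$-point sets.

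### Previous results

Ajtai, Chvátal, Newborn and Szemerédi [3] proved the first exponential bound on $\mathrm{pg}(N)$. For triangulations, the bounds $59^N$ of Santos and Seidel [10] and $43^N$ of Sharir and Welzl [13] were followed by the bound $30^N$ of Sharir and Sheffer [11]. From this, Hoffmann et al. [6] deduced $\mathrm{pg}(N)<207.85^N$. Sharir and Sheffer [12] then proved

$$\mathrm{pg}(N)=O^*(187.53^N),$$

where $O^*$ hides polynomial factors. This is still quoted as the best upper bound in 2026 [4], and I know of no other proof of it. The best lower bound is $\Omega(42.11^N)$, due to Huemer, Pilz and Silveira [7].

The proof in [12] has three ingredients:

- the bound $30^N$, which rests on a long case analysis;
- an estimate from [6] for graphs with many edges, based on pseudo-simultaneously flippable edges;
- a charging scheme with three rounds of redistribution and a numerically optimized parameter.

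### What is new

**Theorem 1.** *For every $N\ge1$,*
$$\mathrm{pg}(N)\le \bigl(16\exp(20/9)\bigr)^N<147.65^N .$$

The theorem follows by putting $\tau=\exp(10/3)$ in the first of the next two statements.

**Theorem 2.** *If $\mathrm{tr}(N)\le\tau^N$ for all $N\ge3$, then $\mathrm{pg}(N)\le(64\tau)^{2N/3}$ for all $N\ge 1$.*

**Theorem 3.** *For every $N\ge3$, $\mathrm{tr}(N)\le\exp(10N/3)<28.04^N$.*

Theorem 2 takes half a page (Section 3). With the input $\tau=30$ that [12] also uses, it already gives $\mathrm{pg}(N)<154.5^N$. Theorem 3 (Section 4) removes the need for that input. So none of the three ingredients above is used. We rely only on Euler's formula and two standard lemmas, both proved in Section 2.

### Ideas taken from earlier work

Grouping graphs that differ only at one vertex, and treating sparse and dense graphs separately, come from [12]. Grouping plane graphs by their constrained Delaunay triangulation is due to Razen and Welzl [9]. The new point in Theorem 2 is that both groupings are controlled by one number, the average edge count, in opposite directions.

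Deleting a vertex from a triangulation and reinserting it by flips comes from [10, 13], and the recursion in Section 4 is a pruned version of the flip-tree of [13]. In [11, 13], charge is spread over all triangulations of the hole left by the vertex. The new point in Theorem 3 is to use only the Delaunay one, which leads to an exact recursion.

## 2. Two standard lemmas

Write $\operatorname{avg}_X g$ for the average of a function $g$ over a finite set $X$. The *fibres* of a map are the nonempty preimages of single elements.

**Lemma 4.** *Let $\varphi:X\to Y$ be a map between nonempty finite sets, let $g:X\to\mathbb R$, and let $a>0$. If every fibre $C$ satisfies $|C|\le a^{\operatorname{avg}_C g}$, then*
$$|X|\le a^{\operatorname{avg}_X g}\,|Y|.$$

*Proof.* The numbers $t_C=|C|/|X|$ sum to $1$, and there are at most $|Y|$ fibres. By the weighted AM–GM inequality,
$$\frac{|Y|}{|X|}\ \ge\ \sum_C \frac{t_C}{|C|}\ \ge\ \prod_C|C|^{-t_C}\ \ge\ a^{-\sum_C t_C\operatorname{avg}_C g}\ =\ a^{-\operatorname{avg}_X g}.\qquad\square$$

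A small perturbation of $S$ does not change which segments cross. We therefore assume from now on that no four points are cocircular.

An edge $uv$ of a triangulation is *illegal* if it lies in two triangles $uvw$ and $uvz$, with $z$ inside the circle through $u,v,w$. All other edges, including hull edges, are *legal*. The next lemma defines the *constrained Delaunay triangulation* [5, 8].

**Lemma 5.** *Let $|S|\ge3$. For every plane graph $G$ on $S$ there is exactly one triangulation $D(G)\supseteq G$ whose illegal edges all belong to $G$.*

*Proof.* For a triangulation $T$, let $f_T$ be the function on the convex hull of $S$ that is affine on each triangle and equals $\|s\|^2$ at each $s\in S$. Lifting to this paraboloid turns circles into plane sections. Hence $f_T$ has a strictly convex fold at each legal interior edge and a strictly concave fold at each illegal edge.

For existence, choose $T\supseteq G$ minimizing $\int f_T$. The two triangles at an illegal edge form a convex quadrilateral, and flipping the edge to the other diagonal lowers $f_T$. So every illegal edge of $T$ is in $G$.

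For uniqueness, suppose that $T$ and $T'$ both qualify, and let $\sigma$ be a triangle of $T'$. The interior of $\sigma$ meets no point of $S$ and no edge of $G$, so $f_T$ is convex on $\sigma$. It agrees with the affine function $f_{T'}$ at the corners, so $f_T\le f_{T'}$ on $\sigma$. This holds for every $\sigma$, and by symmetry $f_T=f_{T'}$. The folds determine the triangulation, so $T=T'$. $\square$

## 3. Plane graphs: proof of Theorem 2

Let $|S|=N\ge3$. Let $X$ be the set of plane graphs on $S$, and let $m$ be their average number of edges. We apply Lemma 4 twice with $a=4$. Both times we use the fact that a $d$-element set has $4^{d/2}$ subsets, of average size $d/2$.

**Deleting a vertex.** Choose $p\in S$ whose average degree over $X$ is at most $2m/N$. Map each $G\in X$ to the plane graph $G-p$ on $S\setminus\{p\}$.

Fix a plane graph $H$ on $S\setminus\{p\}$, and suppose that exactly $d$ of the segments from $p$ to other points of $S$ cross no edge of $H$. These segments do not cross each other, so the fibre over $H$ is obtained by adding an arbitrary subset of them. The fibre has size $4^{d/2}$, and the average degree of $p$ on it is $d/2$. Lemma 4 with $g(G)=\deg_G p$ gives

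$$\mathrm{pg}(S)\le 4^{2m/N}\,\mathrm{pg}(N-1).\tag{1}$$

**Completing to a triangulation.** Map each $G\in X$ to $D(G)$.

Fix a triangulation $T$, and suppose that it has $d$ legal edges. By Lemma 5, the fibre over $T$ is obtained by deleting an arbitrary subset of them. The fibre has size $4^{d/2}$, and the average of $|T|-|G|$ on it is $d/2$. Since $|T|\le3N$, Lemma 4 with $g(G)=3N-|G|$ gives

$$\mathrm{pg}(S)\le 4^{3N-m}\,\mathrm{tr}(S).\tag{2}$$

**Induction.** Put $b=(64\tau)^{2/3}$. Since $\tau\ge1$, we have $b\ge16$, so $\mathrm{pg}(N)\le b^N$ for $N=1,2$. Let $N\ge3$ and assume $\mathrm{pg}(N-1)\le b^{N-1}$.

If $4^{2m/N}\le b$, then (1) gives $\mathrm{pg}(S)\le b^N$. Otherwise $4^m>b^{N/2}$, and (2) gives
$$\mathrm{pg}(S)\le\frac{(64\tau)^N}{b^{N/2}}=b^N.\qquad\square$$

## 4. Triangulations: proof of Theorem 3

Enclose the given points in a large triangle and add its three corners. Every triangulation of the original set extends to one of the enlarged set. By maximality, distinct triangulations have distinct extensions. The three corners alone have one triangulation. So Theorem 3 follows by applying the next proposition $N$ times.

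**Proposition 6.** *If $S$ has a triangular convex hull and $n\ge1$ interior points, then some interior point $p$ satisfies*
$$\mathrm{tr}(S)\le\exp(10/3)\,\mathrm{tr}(S\setminus\{p\}).$$

Every triangulation of $S$ has $3n+3$ edges, and each corner has degree at least $2$. The interior degrees therefore sum to at most $6n$. Fix an interior point $p$ whose average degree over all triangulations of $S$ is at most $6$.

We will apply Lemma 4 to the map
$$T\longmapsto D(T-p)$$
from triangulations of $S$ to triangulations of $S\setminus\{p\}$. We first describe its fibres and then bound their sizes.

### The fibres

In a triangulation $T$ of $S$, the triangles at $p$ form a polygon $P(T)$ that is star-shaped from $p$. Call its set of sides the *link* of $T$. The link has $\deg_T p$ edges.

Fix a triangulation $R$ of $S\setminus\{p\}$. Let $\Delta$ be its triangle containing $p$, with sides $e_1,e_2,e_3$. The *wedge* of an edge $uv$ of $R$ is the convex region bounded by the rays from $p$ through $u$ and $v$.

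Call $uv$ *open* if both of the following hold:

- $uv$ is legal in $R$;
- $R$ has a triangle $uvw$ on the side of $uv$ opposite to $p$, and the segment $pw$ crosses $uv$.

In that case $uw$ and $wv$ are the *children* of $uv$. The ray from $p$ through $w$ splits the wedge of $uv$ into the wedges of its children.

Define the *fronts* of an edge $e$ of $R$ recursively:

- $\{e\}$ is a front of $e$;
- if $e$ is open, then the union of a front of one child and a front of the other is a front of $e$.

The recursion terminates because wedges shrink strictly and $R$ is finite. The wedges of the edges in a front of $e$ tile the wedge of $e$.

**Lemma 7.** *Taking links is a bijection from $\{T: D(T-p)=R\}$ to the set of unions $A_1\cup A_2\cup A_3$, where $A_i$ is a front of $e_i$.*

*Proof.* Suppose $D(T-p)=R$, and put $P=P(T)$. Since $R\supseteq T-p$, the triangulation $R$ agrees with $T$ outside $P$ and triangulates $P$ by diagonals. Thus $T$ is determined by its link, and $\Delta\subseteq P$. The diagonals are not in $T-p$, so they are legal in $R$.

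We claim that, for every edge $uv$ of $R$ contained in $P$, the sides of $P$ in the wedge of $uv$ form a front of $uv$. We use induction on the angle of the wedge.

If $uv$ is a side of $P$, then it is the only side in its wedge, and the claim holds. Otherwise $uv$ is a legal diagonal and splits $P$ into two polygons. One contains the triangle $puv$, because $P$ is star-shaped from $p$. The other contains the triangle $uvw$ of $R$ on the opposite side of $uv$. As $w$ is a vertex of $P$, the segment $pw$ runs inside $P$ from the first polygon to the second, so it crosses $uv$. Hence $uv$ is open, and the claim follows from the claim for its children.

Applying the claim to $e_1,e_2,e_3$ shows that the link has the stated form.

For surjectivity, start with the triangulation $T$ obtained from $R$ by joining $p$ to the corners of $\Delta$. Its link is $\{e_1,e_2,e_3\}$. We modify $T$ while keeping the property that $T-p$ is $R$ with some legal edges deleted. By Lemma 5, this property implies $D(T-p)=R$.

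Let $uv$ be an open edge of the current link. Its triangle $uvw$ lies outside $P(T)$, so it is a triangle of $T$. Since $pw$ crosses $uv$, we can flip $uv$ to $pw$. This deletes one more legal edge of $R$ and replaces $uv$ in the link by its two children. By the definition of fronts, such steps reach every union $A_1\cup A_2\cup A_3$. $\square$

### Counting fronts

Let $F(e)$ be the number of fronts of $e$, and let $L(e)$ be their average number of edges.

**Lemma 8.** *Every edge $e$ of $R$ satisfies $L(e)\ge\frac23+\frac65\ln F(e)$.*

*Proof.* Write $F=F(e)$ and $L=L(e)$. If $e$ is not open, then $F=L=1$. If $e$ is open and its children have values $(F',L')$ and $(F'',L'')$, then

$$F=1+F'F'',\qquad L=\frac1F+\Bigl(1-\frac1F\Bigr)(L'+L'').\tag{3}$$

For $F\le5$, this leaves only the following cases, up to exchanging the children. The inequality holds in each.

| $F$ | 1 | 2 | 3 | 4 | 5 | 5 |
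|---|---|---|---|---|---|---|
| $(F',F'')$ | none | (1,1) | (1,2) | (1,3) | (1,4) | (2,2) |
| $L$ | 1 | 1.5 | 2 | 2.5 | 3 | 2.6 |
| $\frac23+\frac65\ln F$, rounded up | 0.667 | 1.499 | 1.986 | 2.331 | 2.598 | 2.598 |

For $F\ge6$ we use induction on $F$. Put $x=1/F$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$, so that $(1-x)\ln(F-1)=\ln F-h(x)$. By (3) and the induction hypothesis,
$$L\ \ge\ x+(1-x)\Bigl(\frac43+\frac65\ln(F-1)\Bigr)\ =\ \frac43-\frac x3-\frac65h(x)+\frac65\ln F .$$
The function $h$ increases on $(0,\frac12]$, and $h(\frac16)=0.4505\ldots<\frac12$. Hence
$$\frac x3+\frac65h(x)<\frac1{18}+\frac35<\frac23,$$
which completes the induction. $\square$

### Proof of Proposition 6

The wedges of $e_1,e_2,e_3$ have disjoint interiors. So by Lemma 7, the fibre $C$ over $R$ has $F(e_1)F(e_2)F(e_3)$ elements, and the average degree of $p$ on $C$ is $L(e_1)+L(e_2)+L(e_3)$. Summing Lemma 8 over the three sides gives
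$$\ln|C|\le\tfrac56\operatorname{avg}_C(\deg p-2).$$

Apply Lemma 4 with $a=\exp(5/6)$ and $g(T)=\deg_Tp-2$. By the choice of $p$, the average of $g$ over all triangulations of $S$ is at most $4$. Therefore
$$\mathrm{tr}(S)\le\exp(10/3)\,\mathrm{tr}(S\setminus\{p\}).\qquad\square$$

This proves Theorem 3, and with it Theorem 1.

## 5. The other counting bounds of Sharir and Sheffer

Theorem 1 also improves the bounds $O^*(186.46^N)$ and $O^*(180.20^N)$ given in [12] for connected and biconnected plane graphs.

That paper also counts *$k$-quasi-plane* graphs, which are straight-edge graphs with no $k$ pairwise crossing edges. Inequality (1) holds for these graphs with the same proof. Indeed, a set of pairwise crossing edges contains at most one edge at $p$, so the admissible edges at $p$ can again be chosen independently.

Consequently, if such graphs have at most $cN$ edges for every $N$, then there are at most $16^{cN}$ of them on any $N$ points. One may take $c=6.5$ for $k=3$ [2] and $c=36$ for $k=4$ [1]. This gives $2^{26N}$ and $2^{144N}$, compared with $2^{26N}$ and $2^{145N}$ in [12].
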